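\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\OP}{OP}

\title{The Exact Value of Knowing the Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner receives signals from randomly drawn sources. How much extra data compensates her for not seeing which source sent each signal? For two states, two signals and no fake data, Immorlica, Lucier, Mukhin, Thomas and Xu bound the dominance ratio of source-aware over source-blind learning by $O(1/\eps)$, where $\eps$ measures the informativeness of the average source. We find the exact worst case of this ratio for any finite numbers of states and signals, with or without fake data. We then determine how much data the blind learner needs to catch up, which that ratio does not bound. Suppose there are $k$ states, $\eps$-separated by the average source, and no fake data. For each bounded decision problem, $(1+\sqrt{(k+1)/3})/\eps+3k$ times as much data suffices, up to an additive constant, and the leading coefficient is optimal. To catch up in all decision problems at once, no finite factor suffices in general. If log-likelihood ratios are bounded by $L$, the optimal factor for this stronger goal is asymptotic to $L^2/(8\eps^2\log(1/\eps))$ for two states and to $L/(2\eps^2)$ for three or more.
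\end{abstract}

\section{Introduction}

A shopper who reads individual reviews can discount the careless reviewers and attend to the careful ones. A shopper who sees only a count of stars cannot, but her count may cover many more reviews. \citet{ILMTX} model this trade-off by a distribution $\Pi$ over signaling schemes. Each sample comes from a freshly drawn scheme. The \emph{source-aware} experiment $A(\Pi)$ shows the scheme together with its realization, and the \emph{source-blind} experiment $B(\Pi)$ shows the realization alone.

Their main theorem concerns two states, two signals, and sources that never point in the wrong direction (``no fake data''). It states that if the average source is at least $\eps$ away from uninformative, then the dominance ratio satisfies
\begin{equation}\label{eq:rho}
A(\Pi)/B(\Pi)\le \rho(\eps):=\frac{2\log(1-\eps)}{\log(1-\eps^2)}\sim\frac2\eps .
\end{equation}
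They leave open what happens with more states, more signals, or fake data. We take up the general question:
\begin{quote}
\emph{For arbitrary finite state and signal spaces, what is the exact worst-case exchange rate between blind and aware samples?}
\end{quote}

The question has three readings, and they have different answers. The first asks how many blind samples the aware learner can simulate. This is the dominance ratio $A(\Pi)/B(\Pi)$. The second asks how many samples the blind learner needs to catch up in a given decision problem. The third asks how many she needs to catch up in all problems at once, that is, to Blackwell dominate the aware learner.

Our main result, Theorem~\ref{thm:main}, settles the first two readings together. To each set $S$ of states we attach an explicit quotient $E(S)/C(S)$. The worst-case dominance ratio is the \emph{smallest} of these quotients, and the worst-case factor for a given decision problem is the \emph{largest}. The theorem does not assume that there is no fake data. The role of that assumption is to make the quotients functions of the average source alone. Optimizing over the average source gives the first two rows of the following table (Theorem~\ref{thm:eps}).

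\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcc}
\toprule
Worst case, no fake data & $k=2$ states & $k\ge3$ states\\
\midrule
Dominance ratio $A(\Pi)/B(\Pi)$ & $\rho(\eps)$ & $\rho(\eps)$\\
Catching up in each problem & $\rho(\eps)$ & $\bigl(1+\sqrt{(k+1)/3}\bigr)/\eps+O_k(1)$\\
Catching up in all problems at once & $\infty$ & $\infty$\\
\quad with log-likelihood ratios at most $L$ & $\sim L^2/\bigl(8\eps^2\log(1/\eps)\bigr)$ & $\sim L/(2\eps^2)$\\
\bottomrule
\end{tabular}
\end{center}

The last two rows (Proposition~\ref{prop:never} and Theorem~\ref{thm:blackwell}) correct an interpretation. \citet{ILMTX} describe \eqref{eq:rho} as saying that $O(1/\eps)$ times as many blind samples Blackwell dominate the aware samples. Their formal theorem is correct, but that conclusion would require a lower bound on $B(\Pi)/A(\Pi)$, and it is false. It fails by a factor of almost $1/\eps$ even when every source has bounded likelihood ratios. The second row is the form in which their message holds.

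Two limits of scope should be noted. With three or more states, the distribution attaining Theorem~\ref{thm:main} may use several interchangeable labels for each signal. Its blind experiment is then Blackwell equivalent to the prescribed one, but lives on a larger alphabet. Also, the last row of the table is an asymptotic statement, as $\eps\to0$ with $k$ and $L$ fixed.

\paragraph{Related Work.}
The model and the idea of spreading $\Pi$ to extreme sources are due to \citet{ILMTX}. The dominance ratio is due to \citet{MPST}, who compute it for bounded two-state experiments. \citet{FFHT} and \citet{Haa} extend their characterization to many states, and we use these results in Section~\ref{sec:blackwell}. The worst cases in Theorem~\ref{thm:main} have unbounded likelihood ratios. \citet{VTH} obtain rate formulas for certain classes of such experiments by algebraic methods, whereas we construct a garbling directly. An early instance is the comparison by \citet{Azr} of an erasure experiment with a symmetric binary one.

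Comparing experiments one decision problem at a time goes back to \citet{MS}. The multivariate Chernoff information $C(S)$ appears in the work of \citet{Tor} on confidence sets, and \citet{MNW} show that it is the error exponent for excluding a hypothesis. \citet{PL} show that the regret exponent of any finite-action problem is the least $C(S)$ over sets of states with no common optimal action. Lemmas~\ref{lem:overlap}(iii) and~\ref{lem:regret} are versions of these results. We prove them because we need finite samples and arbitrary action sets.

What we call the overlap is the Doeblin coefficient; see \citet{MaSi}. The two-state case of Lemma~\ref{lem:sort} is the sharp lower bound on Chernoff information in terms of total variation given by \citet{Sas}. Finally, \citet{CW} study the loss in error exponents from anonymous sensors, in a model where the number of sensors of each type is fixed.

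\paragraph{Paper Organization.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:background} defines the three exchange rates. Section~\ref{sec:tools} develops the tools. Section~\ref{sec:main} contains the main theorem and its consequences. Section~\ref{sec:blackwell} treats Blackwell dominance by the blind learner, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{sec:proofs}.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Signaling Schemes}

The state lies in $\Theta=\{0,\dots,k-1\}$, with $k\ge2$. An \emph{experiment} $P$ is a family of probability measures $(P_\theta)_{\theta\in\Theta}$, with densities $p_\theta(x)$ relative to a common reference measure. We write $P^{\otimes n}$ for $n$ independent repetitions. A \emph{signaling scheme}, or \emph{source}, is an experiment $\pi$ on a finite set $\Omega$. We view it as a stochastic matrix $(p^\pi_{\theta\omega})$ with a row for each state and a column for each realization. Logarithms are natural, $\TV$ is total variation distance with values in $[0,1]$, and $\KL$ is Kullback--Leibler divergence.

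\subsection{Learning and Information Models}

Fix a distribution $\Pi$ over sources on $\Omega$. In state $\theta$, a sample is generated by drawing $\pi\sim\Pi$ and then drawing $\omega$ from row $\theta$ of $\pi$. The experiment $A=A(\Pi)$ reports $(\pi,\omega)$, and $B=B(\Pi)$ reports $\omega$. Thus $B$ is the average source, with entries $q_{\theta\omega}=\E_{\pi\sim\Pi}[p^\pi_{\theta\omega}]$.

We assume throughout that the rows of $B$ are distinct, so that the blind learner can learn the state, and that one sample from $B$ does not always reveal the state. For $\eps\in(0,1)$, we call $\Pi$ \emph{$\eps$-separated} if $\TV(B_\theta,B_{\theta'})\ge\eps$ whenever $\theta\neq\theta'$.

\begin{definition}
$\Pi$ has \emph{no fake data} if for each $\omega\in\Omega$ there is a ranking of the states such that, for $\Pi$-almost every $\pi$, we have $p^\pi_{\theta\omega}\ge p^\pi_{\theta'\omega}$ whenever $\theta$ is ranked above $\theta'$.
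\end{definition}

So the sources agree on the direction of the evidence carried by each realization, though they may differ on its strength. When $\Theta=\Omega=\{0,1\}$, we write a source as $(p_{00},p_{11})$. Up to renaming the signals, the definition then says that $p_{00}+p_{11}\ge1$, which is the domain of \citet{ILMTX}. An average source $(x,y)$ in this domain has $\TV(B_0,B_1)=x+y-1$.

\section{Background: Three Exchange Rates}\label{sec:background}

A \emph{bounded decision problem} consists of a prior $\mu$ on $\Theta$, an arbitrary nonempty set of actions, and a bounded utility $u(\theta,a)$. Put
\[
\ell(\theta,a)=\mu(\theta)\Bigl(\sup_{a'}u(\theta,a')-u(\theta,a)\Bigr),\qquad
f(p)=\inf_a\sum_\theta\ell(\theta,a)\,p_\theta\quad(p\in\R_+^\Theta).
\]
The \emph{regret} $\Reg(P)=\int f(p(x))$ is the expected utility lost by observing $P$ instead of the state. We write $P\succeq P'$ if $P'$ is a garbling of $P$. By \citet{Bla}, this holds exactly when $P$ is at least as good as $P'$ in every decision problem.

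\begin{definition}\label{def:rates}
\leavevmode
\begin{enumerate}
\item The \emph{dominance ratio} of \citet{MPST} is $P/P'=\sup\{m/n:P^{\otimes n}\succeq P'^{\otimes m}\}$.
\item The \emph{over-provisioning factor} $\OP(\Pi)$ is the infimum of the numbers $r$ with the following property. For each bounded decision problem there is a constant $b$ such that $\Reg(B^{\otimes m})\le\Reg(A^{\otimes n})$ for all $n\ge1$ and all $m\ge rn+b$.
\item The \emph{Blackwell factor} is $\beta(\Pi)=\inf\{m/n:B^{\otimes m}\succeq A^{\otimes n}\}=1/(B/A)$.
\end{enumerate}
The infimum of the empty set is $\infty$.
\end{definition}

We need one substantial external result, and only in Section~\ref{sec:blackwell}. Call $\alpha\in\R^\Theta$ \emph{admissible} if its coordinates sum to $1$, it is not a standard basis vector, and it either has no negative coordinate or has exactly one positive coordinate. Let $H_P(\alpha)=\int\prod_\theta p_\theta^{\alpha_\theta}$.

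\begin{theorem}[\citealp{MPST,FFHT,Haa}]\label{thm:rate}
Let $P$ and $P'$ be experiments on standard Borel spaces. Suppose that each has distinct, mutually absolutely continuous rows with bounded likelihood ratios. Then
\[
P/P'=\inf_{\alpha\text{ admissible}}\frac{\log H_P(\alpha)}{\log H_{P'}(\alpha)} .
\]
\end{theorem}

The first reference covers two states, the second gives the underlying large-sample criterion for finite signal spaces, and the third gives the formula in this generality.

\section{Overlaps and Flat Sources: Preliminaries}\label{sec:tools}

The \emph{overlap} of an experiment $P$ on a nonempty set $S$ of states is
\[
o_P(S)=\int\min_{\theta\in S}p_\theta(x).
\]
For a pair, $o_P(\{\theta,\theta'\})=1-\TV(P_\theta,P_{\theta'})$. Let $\cS$ be the family of sets $S$ with $|S|\ge2$ and $o_B(S)>0$. For $S\in\cS$, let $\Omega_S$ be the set of realizations with $q_{\theta\omega}>0$ for all $\theta\in S$, and define
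\begin{equation}\label{eq:EC}
E(S)=-\log o_A(S),\qquad
C(S)=-\log\min_{\alpha\in\Delta(S)}\sum_{\omega\in\Omega_S}\prod_{\theta\in S}q_{\theta\omega}^{\alpha_\theta}.
\end{equation}
Our standing assumptions give $\cS\ne\emptyset$ and $0<C(S)<\infty$. The value $E(S)=\infty$ is allowed. Note that $o_A(S)=\E_{\pi\sim\Pi}[o_\pi(S)]$ is simply the average overlap of the sources.

If there is no fake data, then for each $\omega$ the minimum over $S$ is attained at the same state for almost every source. Minimum and expectation therefore commute:
\begin{equation}\label{eq:nfd}
\text{no fake data}\quad\Longrightarrow\quad o_A(S)=o_B(S)\ \text{ for all }S.
\end{equation}

Call an experiment \emph{flat} if, at each realization $x$, the nonzero values among the $p_\theta(x)$ are all equal. A flat experiment rules out some states and says nothing about the relative likelihood of the others. We call $\Pi$ flat if almost every source is flat, and in that case $A(\Pi)$ is flat.

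\begin{lemma}\label{lem:overlap}
\leavevmode
\begin{enumerate}
\item[(i)] If $P\succeq P'$ and $P'$ has finitely many realizations, then $o_P(S)\le o_{P'}(S)$.
\item[(ii)] We have $o_{P^{\otimes n}}(S)\ge o_P(S)^n$. If $P$ is flat, then equality holds and $P^{\otimes n}$ is flat.
\item[(iii)] For $S\in\cS$ we have $o_{B^{\otimes m}}(S)\le e^{-mC(S)}$ for all $m$, and $-\frac1m\log o_{B^{\otimes m}}(S)\to C(S)$.
\end{enumerate}
\end{lemma}

Overlaps determine regret up to constant factors. Given a bounded decision problem, call $S$ \emph{contested} if $f(\one_S)>0$. With finitely many actions and a full-support prior, this means that no action is optimal in all states of $S$. Contested sets have at least two elements. If there are none, then $f(\one_\Theta)=0$ and every experiment has zero regret. Otherwise, put
\[
\gamma=\min_{S\text{ contested}}f(\one_S),\qquad M=\sup_a\sum_\theta\ell(\theta,a).
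\]

\begin{lemma}\label{lem:regret}
Every experiment $P$ satisfies
\[
\gamma\max_{S\text{ contested}}o_P(S)\le\Reg(P)\le M\sum_{S\text{ contested}}o_P(S).
\]
\end{lemma}

For flat experiments, small overlaps also suffice for exact Blackwell dominance. This is what makes our bounds tight.

\begin{lemma}\label{lem:simulate}
Let $F$ be flat and let $P$ have finitely many realizations. If $\sum_{|S|\ge2}o_F(S)/o_P(S)\le1$, where $0/0=0$, then $F\succeq P$.
\end{lemma}

\citet{ILMTX} spread $\Pi$ to the vertices of a triangle, and point out that spreading to vertices is no longer unique in larger domains. We instead slice each column of each source into flat layers.

\begin{lemma}\label{lem:twin}
For every $\Pi$ there is a flat $\Pi^*$, on the signal space $\Omega\times\mathbb Z_k$, such that $B(\Pi^*)$ is $B(\Pi)$ with an independent uniform label attached, and $o_{A(\Pi^*)}=o_{A(\Pi)}$. If $\Pi$ has no fake data, then neither does $\Pi^*$. If in addition $k=2$, then $\Pi^*$ can be chosen on $\Omega$ itself, with $B(\Pi^*)=B(\Pi)$.
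\end{lemma}

\section{The Value of Many Sources in General Settings}\label{sec:main}

\subsection{The Exact Worst Case}

\begin{theorem}\label{thm:main}
For all finite $\Theta$ and $\Omega$ and every distribution $\Pi$ of sources,
\[
A(\Pi)/B(\Pi)\le\min_{S\in\cS}\frac{E(S)}{C(S)},\qquad\qquad
\OP(\Pi)\le\max_{S\in\cS}\frac{E(S)}{C(S)} .
\]
Both are equalities when $\Pi$ is flat. In particular, both are attained by the distribution $\Pi^*$ of Lemma~\ref{lem:twin}, which has the same $\cS$, $E$ and $C$ as $\Pi$.
\end{theorem}

To simulate the blind learner, the aware learner must keep pace on every set of states, so her weakest set is binding. To catch up, the blind learner must be ready for a problem that contests any set, so the aware learner's strongest set is binding. With two states there is only one set, and the two bounds coincide.

When there is no fake data, \eqref{eq:nfd} gives
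\[
E(S)=-\log\sum_\omega\min_{\theta\in S}q_{\theta\omega}.
\]
Theorem~\ref{thm:main} then gives the exact worst cases as functions of the average source. In the original binary domain it reads as follows.

\begin{corollary}\label{cor:binary}
Let $\Theta=\Omega=\{0,1\}$, and let $x,y\in(0,1)$ with $x+y>1$. Among distributions with no fake data and average source $(x,y)$, the maxima of $A(\Pi)/B(\Pi)$ and of $\OP(\Pi)$ both equal
\[
\frac{\log(2-x-y)}{\log\min_{t\in[0,1]}\bigl(x^t(1-y)^{1-t}+(1-x)^ty^{1-t}\bigr)} .
\]
The minimum is attained at $t=1/2$ if and only if $x=y$.
\end{corollary}

The bound in Theorem~7.3 of \citet{ILMTX} is this expression evaluated at $t=1/2$. It is therefore exact on the diagonal and at no other interior point. On the edge $y=1$ it equals $2$, while Theorem~\ref{thm:main} gives the true value $1$.

\subsection{Over-provisioning Theorem}

We next optimize over the average source. Sorting the columns reduces this to a problem in at most $k$ variables, whatever the number of signals.

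\begin{lemma}\label{lem:sort}
Let $S\in\cS$ and $s=|S|$. For each $\omega$, sort the numbers $(q_{\theta\omega})_{\theta\in S}$ increasingly, and let $y_i$ be the sum over $\omega$ of the $i$th smallest. Then
\[
y_1=o_B(S),\qquad \sum_iy_i=s,\qquad \sum_{i<j}(y_j-y_i)=2\sum_{\{\theta,\theta'\}\subseteq S}\TV(B_\theta,B_{\theta'}),
\]
and $C(S)\ge-\frac1s\sum_i\log y_i$. In particular, a pair at distance $d$ has $C(S)\ge-\frac12\log(1-d^2)$.
\end{lemma}

Accordingly, let $Y_s(\eps)$ be the set of vectors with $0<y_1\le\dots\le y_s$, $\sum_iy_i=s$ and $\sum_{i<j}(y_j-y_i)\ge s(s-1)\eps$. Define
\[
r_k(\eps)=\max_{2\le s\le k}\ \sup_{y\in Y_s(\eps)}\frac{s\log y_1}{\sum_i\log y_i},
\qquad\qquad c_k=1+\sqrt{\frac{k+1}{3}} .
\]

\begin{theorem}[Sharp over-provisioning]\label{thm:eps}
Fix $k\ge2$ and $\eps\in(0,1)$, and consider distributions with no fake data on arbitrary finite signal spaces.
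\begin{enumerate}
\item[(a)] If some pair of states has $\eps\le\TV(B_\theta,B_{\theta'})<1$, then $A(\Pi)/B(\Pi)\le\rho(\eps)$. Equality holds for some $\eps$-separated $\Pi$.
\item[(b)] The supremum of $\OP(\Pi)$ over $\eps$-separated $\Pi$ is exactly $r_k(\eps)$. We have $r_2(\eps)=\rho(\eps)$ and
\[
\frac{c_k}{\eps}-O_k(1)\le r_k(\eps)\le\frac{c_k}{\eps}+3k .
\]
\item[(c)] If $\Pi$ is $\eps$-separated, then in any bounded decision problem with a contested set, and for every $n\ge1$, we have $\Reg(B^{\otimes m})\le\Reg(A^{\otimes n})$ as soon as
\[
m\ge r_k(\eps)\,n+\frac{2}{\eps^2}\log\frac{2^kM}{\gamma}.
\]
If there are finitely many actions and each state has a unique optimal action, then $r_k(\eps)$ may be replaced by $\rho(\eps)$.
\end{enumerate}
\end{theorem}

Thus the number of states affects the factor only through problems in which a good action can serve several states, such as choosing a shortlist. For these problems the factor can grow like $\sqrt k$.

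\begin{remark}\label{rem:additive}
The additive term in (c) is needed, and its dependence on $\eps$ is optimal up to a logarithm. Let $\Pi$ put weight $\eps$ on $(1,1)$ and split the rest equally between $(1,0)$ and $(0,1)$. Under a uniform prior, offer an optional bet that pays $1$ in state $1$ and $-2$ in state $0$. One aware sample is worth $\eps/2$. The blind learner gains only when her log-likelihood ratio exceeds $\log2$. In state $1$, that ratio is a sum of $m$ independent terms of size $O(\eps)$ and mean $O(\eps^2)$. By Hoeffding's inequality, it exceeds $\log 2$ with probability at least $\eps$ only if $m$ is at least a constant times $1/(\eps^2\log(1/\eps))$.
\end{remark}

\subsection{Fake Data}

Theorem~\ref{thm:main} also measures how much fake data the bound \eqref{eq:rho} can tolerate.

\begin{corollary}\label{cor:fake}
Let $\Pi=(1-\delta)\Pi_0+\delta\Pi_1$, where $\Pi_0$ has no fake data and $\Pi_1$ is arbitrary. If some pair of states has $\TV(B_\theta,B_{\theta'})=d$ with $d+2\delta<1$, then
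\[
A(\Pi)/B(\Pi)\le\frac{2\log(1-d-2\delta)}{\log(1-d^2)} .
\]
For $k=2$, the same bound holds for $\OP(\Pi)$, and both bounds are attained.
\end{corollary}

For small $d$ and $\delta$, the bound is about $2/d+4\delta/d^2$. So the order $1/d$ survives exactly when the fraction of unrestricted sources is $O(d)$.

\section{Catching Up in All Decision Problems at Once}\label{sec:blackwell}

The additive term in Theorem~\ref{thm:eps}(c) depends on the decision problem. No increase in the multiplicative factor can remove this dependence.

\begin{proposition}\label{prop:never}
Suppose that all entries of $B$ are positive, and that with positive probability the source has a column containing both a zero and a nonzero entry. Then $B^{\otimes m}\not\succeq A^{\otimes n}$ for all $m,n\ge1$, so $\beta(\Pi)=\infty$.
\end{proposition}

This applies to the distribution in Remark~\ref{rem:additive}, which is $\eps$-separated and has no fake data. One might hope that the failure is caused only by sources that deliver certainty. To test this, call $\Pi$ \emph{$L$-bounded} if almost every source satisfies $p^\pi_{\theta\omega}\le e^Lp^\pi_{\theta'\omega}$ for all $\theta,\theta',\omega$. Let $\beta_k(\eps,L)$ be the supremum of $\beta(\Pi)$ over all $L$-bounded, $\eps$-separated distributions with no fake data, on $k$ states and any finite signal space.

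\begin{theorem}\label{thm:blackwell}
Fix $L>0$ and $k\ge 2$. As $\eps\to0$,
\[
\beta_2(\eps,L)=(1+o(1))\frac{L^2}{8\eps^2\log(1/\eps)},
\qquad\qquad
\beta_k(\eps,L)=(1+o(1))\frac{L}{2\eps^2}\quad(k\ge3).
\]
The lower bound for $k=2$ holds already with two signals. For all $k$ and all $\eps\le1/8$, we have $\beta_k(\eps,L)\le L/(2\eps^2)$.
\end{theorem}

The hard problems here demand overwhelming evidence. The aware learner obtains it from a lucky run of strong sources, and the blind learner must produce equally strong evidence equally often. A third state makes this harder still. A state lying between two others can be favored over their geometric mean by only $O(\eps^2)$ per blind sample, while a rare source may favor it by $L$.

\section{Conclusion}\label{sec:conclusion}

The worst-case value of knowing the source is governed by the quotients $E(S)/C(S)$. Their minimum gives the dominance ratio, and their maximum gives the data needed to catch up in a given problem. Without fake data, both are $O(1/\eps)$ for any fixed number of states, so the message of \citet{ILMTX} extends well beyond the binary model. That message does not extend to Blackwell dominance by the blind learner, which costs about $1/\eps^2$ even for bounded sources.

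We have not determined the worst case for a prescribed average source when $k\ge3$ and additional signal labels are forbidden. Theorem~\ref{thm:main} remains an upper bound there.

\appendix
\section{Omitted Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:overlap}}
\begin{proof}
(i) If $g$ is the garbling, then $\min_{\theta\in S}\int p_\theta(x)g(x'\mid x)\ge\int\bigl(\min_{\theta\in S}p_\theta(x)\bigr)g(x'\mid x)$. Sum over $x'$.

(ii) A minimum of products is at least the product of the minima. A flat experiment has the form $p_\theta(x)=c(x)\one\{\theta\in T(x)\}$. Its $n$th power has the same form, with $c=\prod_ic(x_i)$ and $T=\bigcap_iT(x_i)$. The minimum over $S$ is $c\,\one\{S\subseteq T\}$, which factorizes over the samples.

(iii) Let $\alpha$ attain the minimum in \eqref{eq:EC}. The minimum of the product densities vanishes outside $\Omega_S^m$. On $\Omega_S^m$ it is at most their $\alpha$-weighted geometric mean. Summing gives the upper bound.

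For the lower bound, let $\nu(\omega)=e^{C(S)}\prod_{j\in S}q_{j\omega}^{\alpha_j}$, a probability distribution on $\Omega_S$. First-order optimality of $\alpha$ on the simplex gives $\E_\nu\log q_{\theta\omega}\ge\sum_j\alpha_j\E_\nu\log q_{j\omega}$ for every $\theta\in S$. Hence
\[
\KL(\nu\|B_\theta)=C(S)+\sum_j\alpha_j\E_\nu\log q_{j\omega}-\E_\nu\log q_{\theta\omega}\le C(S).
\]
Fix $\eta>0$. By the law of large numbers, for large $m$ there is a set of $\nu^{\otimes m}$-probability at least $1/2$ on which $B_\theta^{\otimes m}(x)\ge e^{-m(C(S)+\eta)}\nu^{\otimes m}(x)$ for all $\theta\in S$. Thus $o_{B^{\otimes m}}(S)\ge\frac12e^{-m(C(S)+\eta)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:regret}}
\begin{proof}
The function $f$ is nondecreasing and positively homogeneous, and $f(p+t\one_\Theta)\le f(p)+Mt$ for $t\ge0$. For contested $S$ we have $p\ge(\min_{\theta\in S}p_\theta)\one_S$, so $f(p)\ge\gamma\min_{\theta\in S}p_\theta$. Integrating gives the lower bound.

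Now let $t$ be the maximum of $\min_{\theta\in S}p_\theta$ over contested $S$, and let $T=\{\theta:p_\theta>t\}$. By the choice of $t$, the set $T$ is not contested, so $f(\one_T)=0$. Since $p\le(\max_\theta p_\theta)\one_T+t\one_\Theta$, we get $f(p)\le Mt$. Bound the maximum defining $t$ by a sum, and integrate.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:simulate}}
\begin{proof}
Write the densities of $F$ as $c(x)\one\{\theta\in T(x)\}$, and let $w(S)=\int c(x)\one\{T(x)=S\}$. In state $\theta$, the event $T=S$ has probability $w(S)\one\{\theta\in S\}$. Also $w(S)\le o_F(S)$.

For $|S|\ge2$ with $w(S)>0$, the hypothesis forces $o_P(S)>0$. So $\nu_S=\min_{\theta\in S}P_\theta/o_P(S)$ is a probability distribution, and $\nu_S\le P_\theta/o_P(S)$ for each $\theta\in S$. The hypothesis now shows that
\[
W_\theta=P_\theta-\sum_{S\ni\theta,\ |S|\ge2}w(S)\,\nu_S
\]
is a nonnegative measure. Its total mass is $w(\{\theta\})$. Garble $F$ as follows: when $T=S$ with $|S|\ge2$, draw from $\nu_S$, and when $T=\{\theta\}$, draw from $W_\theta/w(\{\theta\})$. In state $\theta$, the output has law $P_\theta$.
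\end{proof}

\subsection{Proof of Lemma~\ref{lem:twin}}
\begin{proof}
Given $\pi$ and $\omega$, list the states as $\theta_1,\dots,\theta_k$ so that the numbers $a_j=p^\pi_{\theta_j\omega}$ are nonincreasing, and set $a_{k+1}=0$. If there is no fake data, use the common ranking for $\omega$. Otherwise, break ties by index. For $c\in\mathbb Z_k$, define a source $\pi^c$ that in state $\theta_i$ gives the realization $(\omega,j+c)$ probability
\[
(a_j-a_{j+1})\one\{i\le j\},\qquad j=1,\dots,k.
\]
These probabilities sum over $j$ to $a_i$, so $\pi^c$ is a source, and it is flat. If $i$ is the largest index with $\theta_i\in S$, then their minima over $S$ sum over $j$ to $a_i=\min_{\theta\in S}p^\pi_{\theta\omega}$. Hence $o_{\pi^c}=o_\pi$.

Let $\Pi^*$ be the law of $\pi^c$, where $\pi\sim\Pi$ and $c$ is independent and uniform. In state $\theta$, its average source gives each realization $(\omega,j)$ probability $q_{\theta\omega}/k$. Each column $(\omega,j)$ of $\pi^c$ is monotone in the order used for $\omega$, so the absence of fake data is preserved.

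Finally, suppose that $k=2$ and there is no fake data, and let $d=\TV(B_0,B_1)$. Put weight $\min(q_{0\omega},q_{1\omega})$ on the source that always reports $\omega$. Put weight $(q_{0\omega}-q_{1\omega})_+(q_{1\omega'}-q_{0\omega'})_+/d$ on the source that reports $\omega$ in state $0$ and $\omega'$ in state $1$. This distribution is flat, has no fake data, and has average $B$. The overlaps agree by \eqref{eq:nfd}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For $|S|\ge2$ with $S\notin\cS$, the rows indexed by $S$ have no common support under $B$, and hence none under $A$. All powers of $A$ and $B$ therefore have zero overlap on such sets.

\emph{Dominance ratio.} If $A^{\otimes n}\succeq B^{\otimes m}$ and $S\in\cS$, then Lemma~\ref{lem:overlap} gives
\[
e^{-nE(S)}\le o_{A^{\otimes n}}(S)\le o_{B^{\otimes m}}(S)\le e^{-mC(S)}.
\]
So $m/n\le E(S)/C(S)$.

Conversely, let $\Pi$ be flat, take $0<r<\min_{S\in\cS}E(S)/C(S)$, and let $m=\lceil rn\rceil$. By Lemma~\ref{lem:overlap}(ii) and (iii), for each $S\in\cS$,
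\[
\frac{o_{A^{\otimes n}}(S)}{o_{B^{\otimes m}}(S)}=\exp\bigl(-nE(S)+rnC(S)+o(n)\bigr)\longrightarrow0 .
\]
Lemma~\ref{lem:simulate} then gives $A^{\otimes n}\succeq B^{\otimes m}$ for large $n$. Hence $A/B\ge r$.

\emph{Over-provisioning factor.} Fix a bounded decision problem. If no contested set lies in $\cS$, then $\Reg(B^{\otimes m})=0$ for all $m\ge1$ by Lemma~\ref{lem:regret}. Otherwise, let $S^*$ minimize $C$ among the contested sets in $\cS$. Lemmas~\ref{lem:overlap} and~\ref{lem:regret} give
\[
\Reg(B^{\otimes m})\le2^kMe^{-mC(S^*)},\qquad\Reg(A^{\otimes n})\ge\gamma e^{-nE(S^*)}.
\]
Thus $\Reg(B^{\otimes m})\le\Reg(A^{\otimes n})$ whenever
\begin{equation}\label{eq:finite}
m\ge\frac{E(S^*)}{C(S^*)}\,n+\frac{\log(2^kM/\gamma)}{C(S^*)} .
\end{equation}
This proves the upper bound.

Conversely, let $\Pi$ be flat and let $S\in\cS$. Consider the problem with a uniform prior on $S$, in which the learner names a state of $S$ and loses $1$ if it is the true state. Here $\Reg(P)=o_P(S)/|S|$. If $r$ has the property in Definition~\ref{def:rates}, then $o_{B^{\otimes m}}(S)\le e^{-nE(S)}$ for $m=\lceil rn+b\rceil$ and all large $n$. Letting $n\to\infty$ and using Lemma~\ref{lem:overlap}(iii) gives $rC(S)\ge E(S)$.

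For the last assertion, attaching an independent uniform label to $B$ changes neither $\cS$ nor $C$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:binary}}
\begin{proof}
The formula follows from Theorem~\ref{thm:main}, equation~\eqref{eq:nfd} and the last part of Lemma~\ref{lem:twin}. Let $d=x+y-1$. The function being minimized is convex in $t$. Its derivative at $t=1/2$ is $g(x)-g(y)$, where
\[
g(z)=\sqrt{z(z-d)}\,\log\frac{z}{z-d}=\frac{d\,u}{2\sinh(u/2)},\qquad u=\log\frac z{z-d}.
\]
Since $u$ is strictly decreasing in $z$, and $u/\sinh(u/2)$ is strictly decreasing in $u>0$, the function $g$ is injective. So the derivative vanishes exactly when $x=y$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sort}}
\begin{proof}
The three identities follow by summing over $\omega$ the minimum, the sum, and the sum of absolute pairwise differences of the column entries. Let $q_{(i)\omega}$ be the $i$th smallest entry. Taking $\alpha$ uniform in \eqref{eq:EC} and applying H\"older's inequality gives
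\[
e^{-C(S)}\le\sum_\omega\prod_{i=1}^sq_{(i)\omega}^{1/s}\le\prod_{i=1}^sy_i^{1/s}.
\]
For a pair at distance $d$, we have $y=(1-d,1+d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}
\begin{proof}
Write $\Phi(y)=s\log y_1/\sum_i\log y_i$. By \eqref{eq:nfd} and Lemma~\ref{lem:sort}, every $S\in\cS$ satisfies $E(S)/C(S)\le\Phi(y)$, where $y$ is its sorted vector. If $\Pi$ is $\eps$-separated, then $y\in Y_{|S|}(\eps)$.

For $s=2$ we have $\Phi(1-d,1+d)=\rho(d)$, and
\[
\frac2{\rho(d)}=1-\frac{\log(1+d)/d}{-\log(1-d)/d}.
\]
In the last fraction, the numerator decreases in $d$ and the denominator increases. So $\rho$ is decreasing and $r_2(\eps)=\rho(\eps)$. Theorem~\ref{thm:main} now gives the inequality in (a), and gives $\OP(\Pi)\le r_k(\eps)$ for $\eps$-separated $\Pi$.

\emph{Attainment.} Fix $y\in Y_s(\eps)$ and a set $S$ of $s$ states, and define a source $Q$ as follows. In a state outside $S$, it announces the state. In a state $\theta\in S$, it outputs a bijection $\sigma:S\to\{1,\dots,s\}$ with probability $y_{\sigma(\theta)}/s!$. Any two states of $S$ are at distance
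\[
\frac{1}{s(s-1)}\sum_{i<j}(y_j-y_i)\ge\eps,
\]
and all other pairs are at distance $1$. Also $o_Q(S)=y_1$. The function of $\alpha$ in \eqref{eq:EC} is convex and symmetric, so it is minimized at the uniform vector, and $C(S)=-\frac1s\sum_i\log y_i$.

Apply Lemma~\ref{lem:twin} to the point mass at $Q$, which has no fake data. The resulting $\Pi^*$ is flat, is $\eps$-separated, has no fake data, and satisfies $E(S)/C(S)=\Phi(y)$. Theorem~\ref{thm:main} gives $\OP(\Pi^*)\ge\Phi(y)$, so the supremum in (b) equals $r_k(\eps)$. For $y=(1-\eps,1+\eps)$ we have $\cS=\{S\}$, so $A(\Pi^*)/B(\Pi^*)=\rho(\eps)$. This completes (a).

\emph{Upper estimate of $r_k$.} Fix $y\in Y_s(\eps)$. Put $z_i=y_i-1$ and $\zeta=-z_1>0$. Let $h(x)=x-\log(1+x)\ge0$. Since $\sum_iz_i=0$,
\[
D:=-\sum_i\log y_i=\sum_ih(z_i).
\]
Also $-\log y_1=\zeta+h(z_1)\le\zeta+D$. Therefore
\begin{equation}\label{eq:X}
X\le\Phi(y)\le X+s,\qquad\text{where }X=s\zeta/D .
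\end{equation}
Define $u,v\in\R^s$ by
\[
u_i=\frac1s-\one\{i=1\},\qquad v_i=\frac{2i-s-1}{s(s-1)}.
\]
Then $\langle u,z\rangle=\zeta$ and $\langle v,z\rangle\ge\eps$. Direct computation gives
\[
\|u\|^2=\frac{s-1}{s},\qquad\|v\|^2=\frac{s+1}{3s(s-1)},\qquad\langle u,v\rangle=\frac1s ,
\]
so that $\|u\|\|v\|+\langle u,v\rangle=c_s/s$. For the unit vectors $\hat u=u/\|u\|$ and $\hat v=v/\|v\|$,
\[
\langle\hat u,z\rangle\langle\hat v,z\rangle\le\tfrac14\langle\hat u+\hat v,z\rangle^2\le\tfrac12\bigl(1+\langle\hat u,\hat v\rangle\bigr)\|z\|^2 .
\]
Hence
\begin{equation}\label{eq:bisector}
s\zeta\le\frac{c_s\|z\|^2}{2\eps},
\end{equation}
with equality if $z$ is the positive multiple of $\hat u+\hat v$ with $\langle v,z\rangle=\eps$.

We claim that $|x|\le\sqrt{2h(x)}+h(x)$ for all $x>-1$. For $x\le0$ this follows from $h(x)\ge x^2/2$. For $x\ge0$, let $w=\log(1+x)$. Then $1+2x=2e^w-1\ge(1+w)^2$, so
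\[
h(x)\ge1+x-\sqrt{1+2x}=\tfrac12\bigl(\sqrt{1+2x}-1\bigr)^2,
\]
which rearranges to the claim.

By the claim and the triangle inequality, $\|z\|\le\sqrt{2D}+D$. Then \eqref{eq:bisector} gives $X\le(c_s/\eps)(1+\sqrt{D/2})^2$. Moreover, $\zeta^2/2\le h(z_1)\le D$ gives $\sqrt{D/2}\le s/X$. Using $(1+x)^{-2}\ge1-2x$ for $x\ge 0$, we obtain
\[
\frac{c_s}{\eps}\ge\frac{X}{(1+s/X)^2}\ge X-2s .
\]
By \eqref{eq:X}, $\Phi(y)\le c_s/\eps+3s\le c_k/\eps+3k$.

\emph{Lower estimate of $r_k$.} Take $s=k$, and let $z$ be the equality case of \eqref{eq:bisector}. Its coordinates are nondecreasing, sum to zero, and are $O_k(\eps)$. So $y=\one+z$ lies in $Y_k(\eps)$ for small $\eps$, and $D=\frac12\|z\|^2(1+O_k(\eps))$. Hence $\Phi(y)\ge X=c_k/\eps-O_k(1)$. This completes (b).

\emph{Part (c).} If no contested set lies in $\cS$, the blind learner has zero regret. Otherwise we use \eqref{eq:finite}, in which $E(S^*)/C(S^*)\le r_k(\eps)$. By \eqref{eq:EC}, $C$ is nondecreasing under inclusion. So Lemma~\ref{lem:sort}, applied to a pair in $S^*$, gives $C(S^*)\ge\eps^2/2$.

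If there are finitely many actions and the optimal actions are unique, then every contested set contains a contested pair. By monotonicity we may take $S^*$ to be a pair, and then $E(S^*)/C(S^*)\le\rho(\eps)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:fake}}
\begin{proof}
Let $G$ be the set of realizations whose ranking under $\Pi_0$ puts $\theta$ above $\theta'$. Let $\varphi(\pi)=\pi_\theta(G)-\pi_{\theta'}(G)$, which is linear in $\pi$ and at least $-1$. Then $\TV(\pi_\theta,\pi_{\theta'})=\varphi(\pi)$ for $\Pi_0$-almost every source, and $\TV(\pi_\theta,\pi_{\theta'})\le\varphi(\pi)+2$ for every source. Thus
\[
1-o_A(\{\theta,\theta'\})\le\varphi(B)+2\delta\le d+2\delta.
\]
The upper bounds follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:sort}.

For equality, put weight $d+\delta$ on $(1,1)$ and weight $\delta$ on $(0,0)$, and split the rest equally between $(1,0)$ and $(0,1)$. This distribution is flat. Its average source is $(\frac{1+d}2,\frac{1+d}2)$, so $C(\Theta)=-\frac12\log(1-d^2)$. Its average overlap is $1-d-2\delta$.
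\end{proof}

\subsection{Proof of Proposition~\ref{prop:never}}
\begin{proof}
The rows of $B^{\otimes m}$ are mutually absolutely continuous, and so are the rows of every garbling of it. Under $A^{\otimes n}$, some event has probability zero in one state and positive probability in another.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blackwell}}
\begin{proof}
Let $\Pi$ be $L$-bounded and $\eps$-separated, with no fake data. Theorem~\ref{thm:rate} applies and gives
\begin{equation}\label{eq:beta}
\beta(\Pi)=\sup_{\alpha\text{ admissible}}\frac{\log H_A(\alpha)}{\log H_B(\alpha)} .
\end{equation}
By \eqref{eq:nfd}, each pair of states has the same total variation distance under $A$ as under $B$.

\medskip\noindent\emph{Step 1: the upper bound $L/(2\eps^2)$.}
Suppose first that $\alpha_\theta=1+\sigma$ with $\sigma>0$. Write $\alpha_j=-\sigma a_j$ for $j\ne\theta$, where $a$ is a probability vector. Then
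\[
H_P(\alpha)=\E_{P_\theta}e^{\sigma X},\qquad X=\sum_{j\ne\theta}a_j\log\frac{p_\theta}{p_j}.
\]
For $A$ we have $X\le L$, so $\log H_A(\alpha)\le\sigma L$. For $B$, the inequalities of Jensen and Pinsker give $\log H_B(\alpha)\ge\sigma\sum_ja_j\KL(B_\theta\|B_j)\ge2\sigma\eps^2$. So the quotient in \eqref{eq:beta} is at most $L/(2\eps^2)$.

Suppose next that $\alpha\ge0$. Let $\nu(\omega)=\prod_jq_{j\omega}^{\alpha_j}/H_B(\alpha)$. Choose the state $\theta$ that minimizes $\TV(\nu,B_\theta)$, and put $\tau_j=\TV(B_\theta,B_j)$. The triangle inequality gives $\TV(\nu,B_j)\ge\tau_j/2$. By Pinsker's inequality,
\[
-\log H_B(\alpha)=\sum_j\alpha_j\KL(\nu\|B_j)\ge\frac12\sum_j\alpha_j\tau_j^2\ge\frac\eps2\sum_j\alpha_j\tau_j .
\]
By Jensen's inequality,
\[
-\log H_A(\alpha)\le\sum_j\alpha_j\KL(A_\theta\|A_j)\le2L\sum_j\alpha_j\tau_j .
\]
The last step uses $\KL(A_\theta\|A_j)\le\int(p_\theta-p_j)\log(p_\theta/p_j)\le2L\tau_j$. So the quotient is at most $4L/\eps$, which is at most $L/(2\eps^2)$ when $\eps\le1/8$.

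\medskip\noindent\emph{Step 2: the lower bound for $k\ge3$.}
Use the signals $\{+,-,*,\circ\}$, put $\eta=\eps/(1-\eps)$, and take three sources.
\begin{itemize}
\item The first has weight $1-\eps$. It reports $+$ with probability $\frac12+\eta(\theta-1)$, and $-$ otherwise.
\item The second has weight $\eps-\eps^4$. It reports $*$ or $\circ$ with equal probability in every state.
\item The third has weight $\eps^4$. It reports $*$ with probability $1/2$ in state $1$ and with probability $e^{-L}/2$ in every other state, and it reports $\circ$ otherwise.
\end{itemize}
For small $\eps$, this distribution has no fake data, is $\eps$-separated, and is $L$-bounded (note that $2-e^{-L}\le e^L$).

In the notation of Step 1, take $\theta=1$ and $a_0=a_2=1/2$, so that $X=\log(p_1/\sqrt{p_0p_2})$. As $\sigma\to\infty$, the quotient in \eqref{eq:beta} tends to the maximum of $X$ under $A$ divided by its maximum under $B$. The former is $L$, attained when the third source reports $*$. Under $B$, we have $X=-\frac12\log(1-4\eta^2)=(2+o(1))\eps^2$ at $+$ and $-$, and $X=O(\eps^3)$ at $*$ and $\circ$. Thus $\beta(\Pi)\ge(1-o(1))L/(2\eps^2)$.

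\medskip\noindent\emph{Step 3: the upper bound for $k=2$.}
Let $R_t(P)=\frac1{t-1}\log\int p_0^tp_1^{1-t}$ be the R\'enyi divergence, which is nondecreasing in $t$. By \eqref{eq:beta} and symmetry between the states, it suffices to bound $R_t(A)/R_t(B)$ for $t\ge1/2$, $t\neq 1$. Let $d=\TV(B_0,B_1)\ge\eps$. We always have $R_t(A)\le L$. The H\"older step in the proof of Lemma~\ref{lem:sort} gives $R_t(B)\ge R_{1/2}(B)\ge-\log(1-d^2)\ge d^2$. We need two finer estimates for $t>1$.

The first is a reverse Pinsker bound in the style of \citet{Bin}. Let $K=1/(e^L-1)$. By convexity, $z^t\le1+Ke^{tL}(z-1)_+$ for $z\in[0,e^L]$. Apply this to $z=\mathrm dA_0/\mathrm dA_1$ and integrate against $A_1$ to get
\begin{equation}\label{eq:RA}
R_t(A)\le\frac{\log(1+Kde^{tL})}{t-1}.
\end{equation}

The second estimate is
\begin{equation}\label{eq:RB}
R_t(B)\ge2td^2(1-7t^2d).
\end{equation}
To prove it, choose an event $G$ such that $p=B_0(G)$ and $q=B_1(G)$ satisfy $p-q=d$. Let $\psi_p(x)=\log(1-p+pe^x)$. H\"older's inequality, used as in \citet{ACD}, gives
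\[
\E_{B_0}e^{(t-1)\lambda\one_G}\le\Bigl(\sum_\omega q_{0\omega}^tq_{1\omega}^{1-t}\Bigr)^{1/t}\bigl(\E_{B_1}e^{t\lambda\one_G}\bigr)^{(t-1)/t}
\]
for $\lambda>0$. Equivalently,
\[
\frac{R_t(B)}t\ge\frac{\psi_p((t-1)\lambda)}{t-1}-\frac{\psi_q(t\lambda)}t .
\]
Put $v_p=p(1-p)$. Since $|\psi_p'''|\le1/4$, we have $|\psi_p(x)-px-v_px^2/2|\le|x|^3/24$. Since $|v_p-v_q|\le d$ and $v_q\le1/4$, we have $(t-1)v_p-tv_q\ge-td-1/4$. Hence
\[
\frac{R_t(B)}t\ge\lambda d-\frac{\lambda^2}2\Bigl(td+\frac14\Bigr)-\frac{\lambda^3t^2}{12}.
\]
At $\lambda=4d$ the right side is at least $2d^2-14t^2d^3$, which proves \eqref{eq:RB}.

Now let $N=\log(1/d)$ and write $t=xN/L$. As $d\to0$, the following estimates hold uniformly in $\Pi$ and $x$.
\begin{itemize}
\item If $x\le1/2$, then monotonicity and \eqref{eq:RA} at $x=1/2$ give $R_t(A)=O(\sqrt d)$. So $R_t(A)/R_t(B)=O(d^{-3/2})$.
\item If $1/2\le x\le4$, then \eqref{eq:RA} gives $R_t(A)\le L(x-1)_+/x+o(1)$, and \eqref{eq:RB} gives $R_t(B)\ge(2-o(1))xNd^2/L$. Since $(x-1)_+/x^2\le1/4$, the quotient is at most $(1+o(1))L^2/(8Nd^2)$.
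\item If $x\ge4$, then $R_t(A)\le L$. Monotonicity and \eqref{eq:RB} at $x=4$ give $R_t(B)\ge(8-o(1))Nd^2/L$. The same bound on the quotient follows.
\end{itemize}
Thus $\beta(\Pi)\le(1+o(1))L^2/(8d^2\log(1/d))$. As $d^2\log(1/d)$ is increasing for small $d$, this gives the claimed bound when $\eps\le d\le\sqrt\eps$. When $d\ge\sqrt\eps$, the crude bound $\beta(\Pi)\le L/d^2\le L/\eps$ suffices.

\medskip\noindent\emph{Step 4: the lower bound for $k=2$.}
Let $\kappa=e^L/(1+e^L)$. Put weight $\eps/(2\kappa-1)$ on the source $(\kappa,\kappa)$, and the rest on $(\frac12,\frac12)$. For small $\eps$, this is an $L$-bounded distribution with no fake data and average source $(\frac{1+\eps}2,\frac{1+\eps}2)$. Let $N=\log(1/\eps)$ and $t=1+2N/L$.

In state $0$, the aware log-likelihood ratio equals $L$ with probability at least $\eps/2$. Hence
\[
R_t(A)\ge L-\frac{\log(2/\eps)}{t-1}=\frac L2-o(1).
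\]
The blind log-likelihood ratio takes the values $\pm\lambda$, where $\lambda=\log\frac{1+\eps}{1-\eps}=(2+o(1))\eps$, and it has mean $\eps\lambda$. By Hoeffding's lemma,
\[
R_t(B)\le\eps\lambda+\frac{(t-1)\lambda^2}2=(4+o(1))\frac{N\eps^2}{L}.
\]
By \eqref{eq:beta}, $\beta(\Pi)\ge(1-o(1))L^2/(8N\eps^2)$.
\end{proof}

\end{document}
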